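\documentclass[aps,reprint,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PR}{\mathcal{P}_{\mathbb R}}
\newcommand{\OR}{\Omega_{\mathbb R}}

\begin{document}

\title{Neutrino mixing space, extra neutrinos and the Carath\'eodory number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which scenarios with extra neutrinos occur in the mixing space $\Omega$, the convex hull of the experimentally allowed PMNS matrices. We show that a $3\times3$ matrix $V$ is a convex combination of special unitary matrices if and only if it is a contraction and $1-\tr VV^\dagger+2\re\det V\ge0$. It follows that $\Omega$ contains no $3+1$ matrix and only degenerate $3+2$ matrices. In the CP-conserving case we classify all of $\Omega$: a matrix requires zero, two or three extra neutrinos exactly when it requires one, two, or more than two PMNS matrices in a convex combination. We prove that the Carath\'eodory number of $\Omega$ is 8 or 9 in that case, and 13 or 14 for a generic, sufficiently short range of the CP phase. The value four given in the literature therefore does not apply to PMNS matrices. We also find the exact freedom in the phase of the determinant that restores the missing scenarios. The results apply to quarks as well.
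\end{abstract}

\maketitle

\section{Introduction}

Oscillation data are well described by three neutrinos and a unitary Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix \cite{MNS,Esteban}. Many explanations of neutrino masses, however, involve further neutral fermions. If these mix with the known states, the measured $3\times3$ matrix is a block of a larger unitary matrix and is itself nonunitary \cite{Antusch,Blennow}. One would like to know what such a block reveals about the number of new states.

Bielas, Flieger, Gluza and Gluza \cite{BFGG} approached this question through singular values. A matrix is a block of a unitary matrix exactly when it is a contraction, and the least number of extra neutrinos equals the number of its singular values below one. To bring in the data, they proposed the convex hull $\Omega$ of the allowed PMNS matrices as the physical mixing space. They left open where the scenarios with different numbers of neutrinos are located and how the CP phase enters. They also asked for the \emph{Carath\'eodory number} of $\Omega$, i.e., the number of PMNS matrices needed to represent all of its points, and bounded it by 10 in the CP-conserving case.

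These questions were restated in \cite{FPP}. In \cite{FGP} the space $\Omega$ was divided into unitary, $3+1$, $3+2$ and $3+3$ parts. The closest work to ours is that of Flieger and Gluza \cite{FG}, who identified $\Omega$ with the set of contractions in the experimental interval matrix and assigned Carath\'eodory numbers two, three and four to its three nonunitary parts. Their decompositions use unrestricted unitary matrices. The same geometric picture is adopted in the recent analysis \cite{FGKR}.

In this work we study $\Omega$ as it was defined, with every term of a convex combination an allowed PMNS matrix. Firstly, we describe the convex hull of $SU(3)$ by one cubic inequality, which is a stronger condition on $\Omega$ than the contraction property. Secondly, we show that the $3+1$ part of $\Omega$ is empty, and we identify the other parts completely in the CP-conserving case. Thirdly, we construct faces of $\Omega$ that fix its Carath\'eodory number to within one unit, both for $\delta=0$ and for a measured CP phase. Finally, we show how the hull must be enlarged to contain every scenario.

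\section{Setting}

Let $R_{ij}$ be the usual rotations in the $ij$ plane, and write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$. The PMNS matrix is
\begin{equation}
U=R_{23}(\theta_{23})\,R_{13}(\theta_{13},\delta)\,R_{12}(\theta_{12}),
\label{pmns}
\end{equation}
with $U_{13}=s_{13}e^{-i\delta}$. Each factor has determinant one, so $U\in SU(3)$.

We let each $\theta_{ij}$ range over a closed interval of positive length inside $(0,\pi/2)$, and denote by $L$ the sum of the three lengths. The phase ranges over $[\bar\delta-D,\bar\delta+D]$, where $0\le D\le\pi$. The resulting set of matrices (\ref{pmns}) is $\PP$, and the mixing space of \cite{BFGG} is
\begin{equation}
\Omega=\conv\PP .
\end{equation}
In the CP-conserving case $\delta=0$ we write $\PR$ and $\OR$. For illustration we use the $3\sigma$ ranges of \cite{BFGG,Esteban},
\begin{equation}
\begin{gathered}
\theta_{12}\in[31.38^\circ,35.99^\circ],\quad
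\theta_{23}\in[38.4^\circ,53.0^\circ],\\
\theta_{13}\in[7.99^\circ,8.91^\circ].
\end{gathered}
\label{ranges}
\end{equation}
None of the proofs depends on these values.

A contraction is a matrix with operator norm $\|V\|\le1$. We write its singular values as
\begin{equation}
\sigma_i=\cos\varphi_i,\qquad 0\le\varphi_1\le\varphi_2\le\varphi_3\le\pi/2 .
\end{equation}
The $\varphi_i$ are the active-sterile angles of the cosine-sine decomposition. For example, a $3+1$ model has $\varphi_1=\varphi_2=0$ and $\sin^2\varphi_3=\sum_{\alpha=e,\mu,\tau}|U_{\alpha4}|^2$.

\begin{defi}
For $V\in\Omega$, let $m(V)$ be the number of singular values of $V$ below one, and let $M(V)$ be the least number of matrices from $\PP$ of which $V$ is a convex combination. The Carath\'eodory number is $M(\Omega)=\max_{V\in\Omega}M(V)$.
\end{defi}

The smallest unitary dilation of $V$ has dimension $3+m(V)$ \cite{BFGG}.

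\section{Averages of special unitary matrices obey a cubic inequality}

The convex hull of $U(3)$ is the set of all contractions. Fixing the determinant makes the hull smaller. For real rotations it is well understood \cite{Horn,SSS,SPW}, and the maximization of linear functions over $SU(n)$ was treated in \cite{MT}. We are not aware of an earlier statement of the following closed form.

\begin{theorem}
\label{th:su3}
A complex $3\times3$ matrix $V$ lies in $\conv SU(3)$ if and only if $\|V\|\le1$ and
\begin{equation}
1-\tr VV^\dagger+2\re\det V\ge0 .
\label{cubic}
\end{equation}
Three terms always suffice in the convex combination.
\end{theorem}

\begin{proof}
By absorbing phases in a singular value decomposition, write $V=W\diag(d_1,d_2,d_3)Q^\dagger$ with $W,Q\in SU(3)$ and $|d_i|=\sigma_i$. Put
\begin{equation}
\Gamma=\begin{pmatrix}1&d_1&\bar d_3\\ \bar d_1&1&d_2\\ d_3&\bar d_2&1\end{pmatrix}.
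\end{equation}
The homogeneous cubic $p(t,V)=t^3-t\tr VV^\dagger+2\re\det V$ satisfies $p(1+t,V)=\det(\Gamma+tI)$. Since $\Gamma$ is Hermitian, $p$ has only real roots in $t$. By G{\aa}rding's theorem (Appendix A), the set $K$ of those $V$ for which $p(1+t,V)$ has no root $t>0$ is convex.

Now $V\in K$ means $\Gamma\succeq0$, which holds exactly when the principal minors $1-\sigma_i^2$ and $p(1,V)$ are nonnegative. So $K$ is the set described in the theorem. It contains $SU(3)$, and hence $\conv SU(3)$.

Conversely, let $\Gamma\succeq0$. We use a known argument for correlation matrices \cite{CV,LT}.

If $\Gamma$ has rank one, then $\Gamma=zz^\dagger$ with $|z_i|=1$. In that case $|d_i|=1$ and $d_1d_2d_3=1$, so $V\in SU(3)$.

If the rank is two, write $\Gamma=GG^\dagger$ with $G$ of size $3\times2$. Hermitian $2\times2$ matrices have four real parameters, so some Hermitian $Z\neq0$ makes the three diagonal entries of $GZG^\dagger$ vanish. Such a $Z$ is indefinite, because $\tr GZG^\dagger=0$. Thus $G(I+tZ)G^\dagger$ is positive semidefinite, with unit diagonal, on a bounded interval around $t=0$, and it has rank one at both ends.

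If the rank is three, take a rank-one matrix with unit diagonal and prolong the segment from it through $\Gamma$ until the rank drops.

In every case $\Gamma$ is a convex combination of at most three rank-one matrices with unit diagonal. For fixed $W$ and $Q$ the matrix $V$ depends affinely on $\Gamma$, which gives the decomposition of $V$.
\end{proof}

\begin{cor}
\label{cor:tri}
Every $V\in\conv SU(3)$, and so every $V\in\Omega$, satisfies
\begin{equation}
\varphi_3\le\varphi_1+\varphi_2 .
\label{tri}
\end{equation}
A contraction with $\det V\ge0$ that satisfies (\ref{tri}) lies in $\conv SU(3)$.
\end{cor}

\begin{proof}
As $\re\det V\le\sigma_1\sigma_2\sigma_3$, inequality (\ref{cubic}) implies
\begin{equation}
(\sigma_3-\sigma_1\sigma_2)^2\le(1-\sigma_1^2)(1-\sigma_2^2),
\label{sq}
\end{equation}
and it is equivalent to (\ref{sq}) when $\det V\ge0$. In terms of angles, (\ref{sq}) reads $\varphi_2-\varphi_1\le\varphi_3\le\varphi_1+\varphi_2$. The left inequality holds by the ordering.
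\end{proof}

For real matrices a stronger inequality is known \cite{Horn,SPW}:
\begin{equation}
1-\sigma_3\le(1-\sigma_1)+(1-\sigma_2)\quad\text{on }\conv SO(3).
\label{horn}
\end{equation}
To see it, multiply $V$ on both sides by rotations to obtain $\diag(\sigma_1,\sigma_2,\pm\sigma_3)$. Every rotation $R$ obeys $R_{11}+R_{22}-R_{33}\le1$, because the rotation $R\diag(-1,-1,1)$ has trace at least $-1$.

\section{Dilations: Which scenarios occur in the mixing space}

We can now determine the number of extra neutrinos throughout $\Omega$.

\begin{theorem}
\label{th:map}
For any ranges of the parameters, no $V\in\Omega$ has $m(V)=1$, and $m(V)=2$ implies $\sigma_2=\sigma_3$. If $\delta=0$ and $\theta_{13}^{\max}+2L<\pi/2$, then for all $V\in\OR$
\begin{equation}
\begin{aligned}
m(V)=0&\iff M(V)=1,\\
m(V)=2&\iff M(V)=2,\\
m(V)=3&\iff M(V)\ge3 .
\end{aligned}
\label{map}
\end{equation}
\end{theorem}

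\begin{proof}
If $m(V)\le2$, then $\varphi_1=0$, and (\ref{tri}) gives $\varphi_2=\varphi_3$. This proves the first statement.

Let $V=\sum_j\alpha_jU_j$ with $\alpha_j>0$. If $Vx=y$ for unit vectors $x,y$, strict convexity of the Euclidean ball gives $U_jx=y$ for every $j$. In particular a unitary $V$ equals each $U_j$, which is the first line of (\ref{map}).

If $M(V)=2$, the rotation $U_1^TU_2$ fixes a unit vector $x$. Then $\|Vx\|=1$ and $m(V)\le2$. The values $0$ and $1$ are excluded, so $m(V)=2$.

If $m(V)=2$, choose real unit vectors with $Vx=y$. All the $U_j$ lie on
\begin{equation}
\mathcal C=\{U\in SO(3):Ux=y\},
\label{circle}
\end{equation}
which is a circle in a two-dimensional affine plane of matrices. By Lemma~\ref{lem:arcs} in Appendix B, $\mathcal C\cap\PR$ has at most two connected components. The Fenchel--Bunt theorem (Appendix A) then gives $M(V)\le2$, and $M(V)=1$ is excluded. The third line follows from the first two.
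\end{proof}

Thus the $3+2$ part of $\OR$ is the union of the open chords between PMNS matrices, and every other nonunitary point requires three extra neutrinos. The exclusion of $3+1$ matrices is stable under errors.

\begin{cor}
\label{cor:gap}
If $V_0$ has singular values $(1,1,1-\epsilon)$, its distance in operator norm is at least $\epsilon/5$ from $\Omega$ and at least $\epsilon/3$ from $\OR$.
\end{cor}

\begin{proof}
Let $V\in\Omega$ and $t=\|V-V_0\|$, where we may assume $t<1$. Weyl's inequalities give $\sigma_1,\sigma_2\ge1-t$ and $\sigma_3\le1-\epsilon+t$ for the singular values of $V$. By (\ref{tri}), $\sigma_3\ge\cos2\varphi_2=2\sigma_2^2-1\ge1-4t$. For $V\in\OR$, (\ref{horn}) gives $\sigma_3\ge1-2t$.
\end{proof}

Most $3+3$ matrices are missing as well. Near an interior PMNS matrix we can decide membership in $\OR$ exactly, using the $\eta$ parametrization \cite{Antusch,Blennow}.

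\begin{prop}
\label{prop:local}
Let $U_0\in\PR$ and $0<r\le\pi/3$ be such that $RU_0\in\PR$ for every rotation $R$ through an angle at most $r$. Let $\eta\succeq0$ be real symmetric with $\tr\eta\le2(1-\cos r)$. Then
\begin{equation}
(I-\eta)U_0\in\OR\iff 2\|\eta\|\le\tr\eta .
\label{local}
\end{equation}
The matrices satisfying (\ref{local}) make up exactly $1/32$ of the Lebesgue volume of this set of $\eta$.
\end{prop}

\begin{proof}
The singular values are $1-\eta_i$, where $\eta_i$ are the eigenvalues of $\eta$. So the condition is necessary by (\ref{horn}).

For sufficiency let $\eta\ne0$, and work in an eigenbasis of $\eta$. Define $\omega\le r$ by $\tr\eta=2(1-\cos\omega)$, and a unit vector $n$ by $n_i^2=1-2\eta_i/\tr\eta$. The rotation through $\omega$ about $n$ is
\begin{equation}
\cos\omega\,I+(1-\cos\omega)\,nn^T+\sin\omega\,[n]_\times ,
\end{equation}
where $[n]_\times v=n\times v$. Average it over the four axes obtained from $n$ by changing an even number of signs. The off-diagonal entries cancel, and the diagonal entries are $1-\eta_i$. Multiplying by $U_0$ gives the required convex combination.

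The linear map $\eta\mapsto\frac12(I\tr\eta-\eta)$ preserves the trace and sends the cone $\eta\succeq0$ onto its subcone (\ref{local}). It fixes $I$ and acts as $-\frac12$ on the five traceless directions, so it multiplies volumes by $2^{-5}$.
\end{proof}

\section{Carath\'eodory number from Euler angles}

Theorem~\ref{th:su3} shows that three special unitary matrices represent any point of $\Omega$. Many more are needed if their parameters must respect the data.

\begin{theorem}
\label{th:car}
For any ranges of the three angles the following hold.
\begin{enumerate}
\item[(i)] If $\delta=0$, then $8\le M(\OR)\le9$. The eight corners of the box of angles span a face of $\OR$ that is a seven-dimensional simplex.
\item[(ii)] If $0<D\le\pi/2-\theta_{13}^{\max}$ and $\cos\bar\delta\ne0$, then $13\le M(\Omega)\le14$.
\item[(iii)] For every $D>0$, $8\le M(\Omega)\le14$.
\end{enumerate}
\end{theorem}

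The idea is to find an affine function of the matrix that is nonnegative on $\PP$ and vanishes only at the corners. A similar face occurs in box-constrained quadratic programming \cite{BL}. We prove the upper bounds and part (i) here, and the other lower bounds in Appendix C.

Multiplying by fixed rotations $R_{23}$ on the left and $R_{12}$ on the right is an invertible linear map of matrices. We may therefore replace $\theta_{23}$ and $\theta_{12}$ by their deviations from the midpoints of their ranges, $a\in[-A,A]$ and $b\in[-B,B]$, with $0<A,B<\pi/4$. Put $s=s_{13}$, $k=c_{13}$ and $w=se^{i\delta}=u+iv$. The entries are then
\begin{equation}
\begin{aligned}
U_{11}&=k\cos b,\quad U_{12}=k\sin b,\quad U_{13}=\bar w,\\
U_{23}&=k\sin a,\quad U_{33}=k\cos a,\\
U_{21}&=-\cos a\sin b-w\sin a\cos b,\\
U_{22}&=\cos a\cos b-w\sin a\sin b,\\
U_{31}&=\sin a\sin b-w\cos a\cos b,\\
U_{32}&=-\sin a\cos b-w\cos a\sin b .
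\end{aligned}
\label{entries}
\end{equation}

\begin{lem}
\label{lem:span}
Restrict (\ref{entries}) to $a=\pm A$, $b=\pm B$, and to a set of $(u,v)$ on which $k=\kappa(u,v)$, where $\kappa$ is affine and $\kappa(\pm1,0)\neq0$. Then the real affine functions of $U$ are exactly the functions given by an arbitrary affine function of $(u,v)$ for each of the four choices of signs.
\end{lem}

\begin{proof}
Each entry is clearly of this form. For the converse, let $\chi_a,\chi_b=\pm1$ be the signs of $a$ and $b$. The constants and the real and imaginary parts of $U_{13}$, $U_{22}$, $U_{31}$ span $1,u,v$ and their products with $\chi_a\chi_b$.

Next put $\chi_\pm=\chi_a\sin A\cos B\pm\chi_b\cos A\sin B$. These two functions have the same span as $\chi_a,\chi_b$. The entries $U_{12}$ and $U_{23}$ give $\kappa\chi_\pm$. The combinations
\begin{equation}
-(U_{32}\pm U_{21})=(1\pm w)\chi_\pm
\end{equation}
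give $(1\pm u)\chi_\pm$ and $v\chi_\pm$. The functions $1\pm u$ and $v$ vanish at $(\mp1,0)$ while $\kappa$ does not, so these three form a basis of the affine functions of $(u,v)$. We have obtained every product of such a function with $1$, $\chi_a$, $\chi_b$ or $\chi_a\chi_b$.
\end{proof}

\begin{proof}[Proof of the upper bounds and of (i)]
Four entries in (\ref{entries}) are real, so $\PP$ lies in a real space of dimension 14, and $\PR$ in one of dimension 9. Both sets are connected. The Fenchel--Bunt theorem gives the upper bounds.

Now let $0\le D\le\pi/2-\theta_{13}^{\max}$, and let $[s_0,s_1]$ be the range of $s$. Let $\ell(s)=\ell_0-\beta s$, with $\beta>0$, be the chord of the strictly concave function $k=\sqrt{1-s^2}$ over this range. Define
\begin{equation}
\begin{gathered}
\kappa(u,v)=\ell\Big(\frac{u\cos\bar\delta+v\sin\bar\delta}{\cos D}\Big),\\
X=\frac{\cos a}{\cos A}-1,\qquad Y=\frac{\cos b}{\cos B}-1 .
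\end{gathered}
\end{equation}
On $\PP$ we have $X,Y\ge0$ and
\begin{equation}
k-\kappa=[k-\ell(s)]+\beta s\Big[\frac{\cos(\delta-\bar\delta)}{\cos D}-1\Big]\ge0 .
\label{kk}
\end{equation}
Equality in (\ref{kk}) holds exactly when both $\theta_{13}$ and $\delta$ are at endpoints of their ranges. Consequently the function
\begin{equation}
\begin{aligned}
f&=\frac{U_{33}}{\cos A}+\frac{U_{11}}{\cos B}-2\kappa\\
&=k(X+Y)+2(k-\kappa)
\end{aligned}
\label{f}
\end{equation}
is affine in $U$, is nonnegative on $\PP$, and vanishes exactly at the corners of the box of parameters.

To the right of $s_1$ the line $\ell$ lies above the tangent to $\sqrt{1-s^2}$ at $s_1$. That tangent vanishes at $1/s_1$, so $\ell>0$ on $(-\infty,1/s_1]$. Since $\cos D\ge s_1$, we get $\kappa(\pm1,0)>0$, and Lemma~\ref{lem:span} applies to the corners.

For $\delta=0$ there are eight corners, with $u\in\{s_0,s_1\}$. By the lemma, every function on them is the restriction of an affine function of $U$, so they are affinely independent. They span the face $f=0$, and a point of this face can be represented only by zeros of $f$. Hence every point in its relative interior has $M(V)=8$.
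\end{proof}

The average of the eight corner matrices is an explicit example with $M(V)=8$. Such points are not confined to the boundary. Combinations of at most seven matrices form a compact set, so the points requiring at least eight form a relatively open subset of $\OR$, of positive volume.

The decomposition into four terms in \cite{FG} is valid for arbitrary unitary matrices. Its terms have the form $W\diag(\pm1,\pm1,\pm1)Q^\dagger$ and in general do not belong to $\PP$, so it gives no bound on $M(\Omega)$.

\section{Determinant phase and the missing scenarios}

The determinant of (\ref{pmns}) is fixed by a phase convention. This is harmless for a single matrix, but a convex combination depends on the relative phases of its terms. The next result measures how much phase freedom a given matrix requires.

\begin{prop}
\label{prop:phase}
Let $V$ be a contraction with $\det V>0$, and let $0\le\gamma\le\pi/2$. Then $V$ is a convex combination of unitary matrices with $|\arg\det U|\le\gamma$ if and only if
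\begin{equation}
\varphi_3\le\varphi_1+\varphi_2+\gamma .
\label{phase}
\end{equation}
\end{prop}

\begin{proof}
Multiplying by elements of $SU(3)$, we may take $V=\diag(\sigma_1,\sigma_2,\sigma_3)$. Assume (\ref{phase}). If $\varphi_3\le\varphi_1+\varphi_2$, Corollary~\ref{cor:tri} applies. Otherwise $V$ is the average of $\diag(e^{-i\varphi_1},e^{-i\varphi_2},e^{i\varphi_3})$ and its complex conjugate, whose determinants have phases $\pm(\varphi_3-\varphi_1-\varphi_2)$.

Conversely, let $V=\sum_j\alpha_jU_j$ with $\det U_j=e^{i\gamma_j}$ and $|\gamma_j|\le\gamma$. Put $U_j'=U_j\diag(1,1,e^{-i\gamma_j})\in SU(3)$. The set $\conv SU(3)$ is invariant under complex conjugation and under conjugation by diagonal sign matrices. Averaging over these operations shows that it contains the real part of the diagonal of $\sum_j\alpha_jU_j'$. This matrix has the form $\diag(\sigma_1,\sigma_2,\cos\psi)$ with $\psi\in[0,\pi]$. Inequality (\ref{cubic}) for it is (\ref{sq}) with $\cos\psi$ in place of $\sigma_3$, so $\psi\le\varphi_1+\varphi_2$.

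In $\bigoplus_j\mathbb C^3$, viewed as a real Euclidean space, consider the unit vectors with components $\sqrt{\alpha_j}\,e_3$, $\sqrt{\alpha_j}\,U_j'e_3$ and $\sqrt{\alpha_j}\,U_je_3$. The angle between the first two is $\psi$. The angle between the last two is $\arccos\sum_j\alpha_j\cos\gamma_j\le\gamma$. The angle between the first and the last is $\varphi_3$. The triangle inequality for angles gives (\ref{phase}).
\end{proof}

A $3+1$ matrix with positive determinant thus requires determinant phases as large as its active-sterile angle.

Restoring the row and column phases of (\ref{pmns}) is enough to recover all small mixings. If the four parameters of $U_0$ are interior to their ranges, the rephased PMNS matrices fill a neighborhood of $U_0$ in $U(3)$. Every contraction $W\diag(\cos\varphi_i)Q^\dagger$ is the midpoint of the two unitary matrices $W\diag(e^{\pm i\varphi_i})Q^\dagger$. For contractions close enough to $U_0$, both lie in that neighborhood, whatever the number of extra neutrinos.

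\section{Neutrino data analysis}

For the ranges (\ref{ranges}) we have $L=20.13^\circ$ and $\theta_{13}^{\max}+2L=49.17^\circ$, so the classification (\ref{map}) applies. It accounts for the example in \cite{BFGG}, where the midpoint of two real PMNS matrices was found to have singular values $(1,0.991,0.991)$. The equality of the last two is exact.

The interval matrix does contain $3+1$ matrices. One example is $U_0\diag(1,1,1-\epsilon)$, with $U_0$ the real PMNS matrix at the center of (\ref{ranges}) and $\epsilon>0$ small. Therefore $\Omega$ is strictly smaller than the set of contractions in the interval matrix, contrary to the identification in \cite{FPP,FG}.

The difference is visible at present precision. Reference \cite{FGKR} gives a $3+1$ matrix, compatible with current bounds, with singular values $(1,1,0.98662)$. By Corollary~\ref{cor:gap} it is more than $0.004$ away from $\OR$, which exceeds the accuracy $0.003$ used in \cite{BFGG}. The numerical limits of \cite{FGP,FGKR} are derived from triangular matrices with prescribed singular values and do not rely on the convex hull. Our results do not affect them.

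At the center of (\ref{ranges}), Proposition~\ref{prop:local} holds with $r=0.46^\circ$, that is, for $\tr\eta\le6.4\times10^{-5}$. For larger values $\tr\eta\le1$, condition (\ref{local}) remains necessary, and $1/32$ is an upper bound on the fraction covered.

Part (ii) of Theorem~\ref{th:car} applies once $\delta$ is confined to an interval of length at most $162^\circ$ that is not centered exactly at $\pm90^\circ$. For the full range $\delta\in[0,2\pi]$ used in \cite{BFGG} we have only part (iii).

\section{Quark data analysis}

The standard parametrization of the Cabibbo-Kobayashi-Maskawa matrix is also (\ref{pmns}). Its phase is near $70^\circ$ and is known to within a few degrees, so the hypotheses of Theorem~\ref{th:car}(ii) hold. The convex hull of the allowed quark mixing matrices therefore has Carath\'eodory number 13 or 14. By Theorem~\ref{th:map}, it contains no nonunitary $3\times3$ block of a $4\times4$ unitary matrix. It cannot be used to search for a single additional generation.

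\section{Summary and Outlook}

Every matrix in the mixing space $\Omega$ obeys the cubic inequality (\ref{cubic}), so its active-sterile angles satisfy a triangle inequality. This excludes all $3+1$ matrices and all nondegenerate $3+2$ matrices. In the CP-conserving case, (\ref{map}) gives the minimal number of extra neutrinos at every point of $\Omega$, and (\ref{local}) is an exact membership test near interior PMNS matrices. A matrix outside $\Omega$ can thus be physical and consistent with the data. A convex description that covers every scenario must let the phase of the determinant vary, by the amount given in (\ref{phase}).

The Carath\'eodory number of $\Omega$ is 8 or 9 for $\delta=0$, and 13 or 14 under the hypotheses of Theorem~\ref{th:car}(ii). We have not decided between the two values in either case, and a wider gap remains when $\delta$ is unconstrained. An explicit membership test valid on all of $\Omega$ is also still open.

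\section*{Appendix}

Appendix A states the results from convex geometry that we use. Appendix B proves the lemma needed for Theorem~\ref{th:map}. Appendix C completes the proof of Theorem~\ref{th:car}.

\section*{A. Convex geometry}

\begin{theorem}[G{\aa}rding \cite{Garding}]
Let $p$ be a real homogeneous polynomial and $e$ a vector with $p(e)\neq0$. Suppose that $t\mapsto p(x+te)$ has only real roots for every real $x$. Then the set of $x$ for which it has no positive root is a convex cone.
\end{theorem}

In Theorem~\ref{th:su3} we take $e=(1,0)$ and intersect this cone with the affine space of points $(1,V)$.

\begin{theorem}[Fenchel--Bunt \cite{Fenchel,HR}]
If a compact set $S\subset\mathbb R^d$ has at most $d$ connected components, every point of $\conv S$ is a convex combination of at most $d$ points of $S$.
\end{theorem}

We also use an elementary fact. Suppose an affine function is nonnegative on $\PP$ and has finitely many zeros there, with an affine hull of dimension $d$. Then $M(\Omega)\ge d+1$. Indeed, a point in the convex hull of the zeros can be represented only by zeros, and finitely many simplices of dimension below $d$ cannot cover this hull.

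\section*{B. Rotations that agree on a vector}

\begin{lem}
\label{lem:arcs}
If $\theta_{13}^{\max}+2L<\pi/2$, the circle (\ref{circle}) meets $\PR$ in at most two connected components.
\end{lem}

\begin{proof}
Take $U_1\in\mathcal C\cap\PR$ and parametrize $\mathcal C$ by $U(t)=\exp(t[y]_\times)U_1$. Changing the Euler angles one at a time shows that any two elements of $\PR$ differ by a rotation through at most $L$. Hence $\mathcal C\cap\PR$ lies in a parameter interval $J$ that contains $0$ and has length at most $L$.

The third column and the first row of $U(t)$ are
\begin{equation}
\begin{aligned}
n&=(s_{13},\,c_{13}s_{23},\,c_{13}c_{23}),\\
q&=(c_{13}c_{12},\,c_{13}s_{12},\,s_{13}).
\end{aligned}
\end{equation}
They obey $\dot n=y\times n$ and $\dot q=-x\times q$, so both move with speed at most one. On $J$ this gives $|\theta_{13}|<\pi/2-L$, that is, $c_{13}>\sin L$. The Euler angles therefore continue smoothly along $J$. The angles $\theta_{12}$ and $\theta_{23}$ change by at most $L/\sin L<\pi/2$, so no ambiguity modulo $2\pi$ arises.

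We have $n\cdot y=x_3$ and $q\cdot x=y_1$. The first component of $n\times\dot n$ and the third component of $q\times\dot q$ then give
\begin{equation}
c_{13}^2\dot\theta_{23}=s_{13}x_3-y_1,\qquad
c_{13}^2\dot\theta_{12}=s_{13}y_1-x_3 .
\label{rates}
\end{equation}
Since $n$ rotates about $y$, for some $t_0$ we also have
\begin{equation}
s_{13}=x_3y_1+\rho\cos(t-t_0),\quad \rho^2=(1-x_3^2)(1-y_1^2).
\label{st}
\end{equation}

We claim that two of the angles are monotone on $J$ and that the third has at most one turning point. By (\ref{st}), $\theta_{13}$ has at most one turning point. If $\rho=0$, or if $x_3=y_1=0$, the rates (\ref{rates}) are constant and the claim holds. It also holds if neither rate vanishes on $J$.

In the remaining case, suppose that $\dot\theta_{23}(t_1)=0$ for some $t_1\in J$. The argument for $\theta_{12}$ is symmetric. Then $y_1=s_{13}(t_1)x_3$, so $x_3\ne0$ and $|y_1|<|x_3|$. By (\ref{rates}), $\dot\theta_{12}$ never vanishes. Substituting $y_1=s_{13}(t_1)x_3$ in (\ref{st}) gives
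\begin{equation}
\sin^2(t_1-t_0)=\frac{c_{13}^2(t_1)}{1-y_1^2}>\sin^2L .
\end{equation}
Thus $\sin(t-t_0)$ has no zero on $J$, and $s_{13}$ is strictly monotone there. By (\ref{rates}), $\dot\theta_{23}$ vanishes only at $t_1$. This proves the claim.

The bounds on the two monotone angles select a subinterval of $J$. The third angle is monotone on each of at most two pieces of it, and its bounds select at most one interval from each piece.
\end{proof}

\section*{C. Faces in the presence of CP violation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:car}(ii)]
There are now 16 corners. Their four values of $(u,v)$ are not collinear, so by Lemma~\ref{lem:span} the affine functions of $U$ restrict to a space of dimension 12 on them. The corners thus span an affine space of dimension 11. We gain one more dimension by tilting the function (\ref{f}).

By (\ref{entries}),
\begin{equation}
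v(X+Y+XY)=\im U_{13}-\frac{\im U_{31}}{\cos A\cos B}
\end{equation}
is affine in $U$. Hence so is $f_\lambda=f-\lambda v(X+Y+XY)$ for every real $\lambda$. For fixed $(u,v)$, the function $f_\lambda$ is affine in each of $X\in[0,X_0]$ and $Y\in[0,Y_0]$, where $X_0,Y_0>0$ are the values at $a=b=0$. With $g=2(k-\kappa)\ge0$, its values at the vertices of this rectangle are
\begin{equation}
\begin{aligned}
(0,0):&\quad g,\\
(X_0,0):&\quad g+X_0(k-\lambda v),\\
(0,Y_0):&\quad g+Y_0(k-\lambda v),\\
(X_0,Y_0):&\quad h\equiv g+(X_0+Y_0)(k-\lambda v)-\lambda vX_0Y_0 .
\end{aligned}
\end{equation}
For $\lambda=0$ we have $h>0$, and $v$ is not identically zero. By continuity we can fix $\lambda$ so that the minimum of $h$ over the allowed $(u,v)$ is zero.

The two middle values are then strictly positive. This is clear if $k>\lambda v$. If $k\le\lambda v$, both are at least $h+\lambda vX_0Y_0>0$. By bilinear interpolation, $f_\lambda\ge0$ on $\PP$. Its zeros are the 16 corners, together with the points where $a=b=0$ and $h=0$.

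The latter points are finite in number. Indeed, $h$ is a positive multiple of $\sqrt{1-u^2-v^2}$ plus an affine function, so it is strictly concave. The allowed $(u,v)$ form an annular sector, and $h$ can attain its minimum only at extreme points of the convex hull of this sector. These are the two inner corners and the points of the outer arc. On that arc $k$ is constant, and $h$ agrees with an affine function whose coefficient of $u$ is $2\beta\cos\bar\delta/\cos D\neq0$. So $h$ has at most two zeros on the arc.

There is at least one zero with $a=b=0$. At such a point $f>0$, so it lies outside the affine hull of the corners. The finitely many zeros of $f_\lambda$ therefore span an affine space of dimension at least 12, and $M(\Omega)\ge13$ by Appendix A.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:car}(iii)]
Let $k_1=\cos\theta_{13}^{\max}$. The affine function
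\begin{equation}
\frac{U_{33}}{\cos A}+\frac{U_{11}}{\cos B}-2k_1=k(X+Y)+2(k-k_1)
\end{equation}
is nonnegative on $\PP$. It vanishes exactly on the four arcs with $a=\pm A$, $b=\pm B$ and $\theta_{13}=\theta_{13}^{\max}$, along which $\delta$ varies.

Apply Lemma~\ref{lem:span} with $\kappa=k_1$. It shows that a convex combination of points of these arcs determines both the total weight on each arc and the mean value of $(u,v)$ on it. Let $V$ be the average of eight points, two distinct ones on each arc. Then all four weights are positive, and all four mean values satisfy $u^2+v^2<s_1^2$. Any representation of $V$ must therefore use at least two points of each arc, and $M(V)=8$.
\end{proof}

\end{document}
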